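# A short proof of the reflection principle for holomorphically nondegenerate CR manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merker proved that a smooth CR diffeomorphism between globally minimal, holomorphically nondegenerate real-analytic hypersurfaces of $\mathbb C^n$ is real-analytic. We give a short proof. Beyond the classical one-sided extension of CR functions, it uses only the implicit function theorem, Baire's theorem and elementary function theory. The proof works unchanged in any codimension, and it also gives Merker's theorem on the reflection function.

## 1. Introduction

Smooth means $C^\infty$. A real submanifold $M\subset\mathbb C^n$ is *generic* if $T_pM+iT_pM=\mathbb C^n$ for all $p\in M$. Every hypersurface is generic. A real-analytic generic submanifold is *globally minimal* if it is a single CR orbit. It is *holomorphically nondegenerate* if no nonzero germ of a holomorphic vector field, at any of its points, is tangent to it.

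**Theorem 1** (Merker [Me, Theorem 1.2]). *Let $h:M\to M'$ be a smooth CR diffeomorphism between real-analytic hypersurfaces of $\mathbb C^n$, $n\ge2$. If $M$ is globally minimal and $M'$ is holomorphically nondegenerate, then $h$ is real-analytic at every point of $M$.*

We prove a more general local statement. Let $M,M'\subset\mathbb C^n$ be real-analytic generic submanifolds of codimension $d\geq 1$, and let $h:M\to M'$ be a smooth CR diffeomorphism. Fix $p\in M$, and let $\rho,\rho'$ be $\mathbb R^d$-valued real-analytic defining functions of $M,M'$ near $p,h(p)$.

We say that $h$ *extends to a wedge at $p$* if it is the boundary value of a holomorphic map on a set $\{q\in U:\rho(q)\in\Gamma_0\}$, and this map is continuous with all its derivatives up to $M\cap U$. Here $U$ is a neighbourhood of $p$, and $\Gamma_0\subset\mathbb R^d\setminus\{0\}$ is a nonempty open convex cone. For $d=1$, a wedge is one side of $M$.

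Choose any holomorphic coordinates $t=(z,w)\in\mathbb C^{n-d}\times\mathbb C^d$ centred at $h(p)$ in which $\partial\rho'/\partial\bar w$ is invertible at $0$. Solving $\rho'=0$ for $\bar w$ gives an equation
$$M':\quad \bar w=\Theta(\bar z,t),$$
where $\Theta(\lambda,t)$ is holomorphic near $0$, and $\bar w-\Theta(\bar z,t)$ is an invertible matrix times $\rho'$. The *reflection function* is $\mathcal R(q,\lambda,\mu)=\mu-\Theta(\lambda,h(q))$.

**Theorem 2.** *Suppose that $h$ extends to a wedge at $p$.*

*(a) If $M'$ is holomorphically nondegenerate, then $h$ is real-analytic near $p$.*

*(b) Without any nondegeneracy assumption, $\mathcal R$ extends holomorphically to a neighbourhood of $(p,0,0)$ in $\mathbb C^n\times\mathbb C^{n-d}\times\mathbb C^d$.*

### Quoted results and the deduction of Theorem 1

We quote three classical facts.

1. **Nagano's theorem [N].** On a real-analytic CR manifold, the tangent space of a CR orbit at each of its points is spanned by the sections of $T^cM$ and their iterated brackets. So if $M$ is globally minimal, these span $T_pM$ at every $p$. That is, $M$ has finite type at every point.
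2. **Wedge extension** (Trépreau [Tr] for hypersurfaces, Tumanov [Tu] in general). If a generic $M$ has finite type at $p$, then every smooth CR map from $M$ to $\mathbb C^n$ extends to a wedge at $p$. For smoothness up to the edge, see [BER1, §7.5].
3. **The Severi–Tomassini theorem** [BER1, §1.7]. A real-analytic CR function on a real-analytic generic submanifold extends holomorphically to a neighbourhood. We need this only in the last line of the proof of (b).

By facts 1 and 2, Theorem 2 applies at every point of a globally minimal $M$. Hence (a) implies Theorem 1, and (b) implies Merker's theorem on the reflection function [Me, Theorem 1.9]. The same three facts are used in [Me].

### Previous results

Lewy [L] and Pinchuk [P] treated strictly pseudoconvex hypersurfaces. Baouendi, Jacobowitz and Treves [BJT] proved (a) in any codimension under the stronger assumption that $M'$ is essentially finite at $h(p)$. The later criteria of Coupet–Pinchuk–Sukhov [CPS], Damour [D] and Meylan–Mir–Zaitsev [MMZ1] ask that a characteristic variety be zero-dimensional. For diffeomorphisms this again means essential finiteness.

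Results without essential finiteness were obtained for real-algebraic manifolds or targets [BHR, MMZ2], and in $\mathbb C^2$ [EH]. Holomorphic nondegeneracy cannot be dropped from (a) [BHR], and neither can wedge extension [KL].

The only proof of Theorem 1 that I know of is Merker's [Me, §§3–8]. It first proves analyticity off an exceptional set, and then places a hypothetical singular point on a generic "wall". It extends the components of $\mathcal R$ to Levi-flat unions of Segre varieties and applies the Hanges–Treves propagation theorem. It then solves a Bishop equation for half-attached discs and uses the continuity principle, in three geometric cases. Artin's approximation theorem is used several times.

### What is new

The proof below uses none of those steps. It works directly at the given point $p$, however degenerate that point is.

The classical reflection identities form an analytic system of equations for $h$, whose Jacobian may vanish at $p$. On a generic analytic curve through $p$, this Jacobian is $s^m$ times a unit. In one variable, division by $s^m$ preserves extendability to a half-disc. The singularity can therefore be divided out, and $h$ is analytic on the curve (Lemma 3). A function that extends to a wedge and is analytic on an open family of such curves is analytic (Lemma 4).

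Sections 2 and 3 contain the whole proof of (a), and Section 4 proves (b). To my knowledge, Theorem 2 is also new as a statement for $d\ge2$, and for nonminimal hypersurfaces when $n\ge3$. We do not consider the separate result [Me, Theorem 1.18] on maps that need not be diffeomorphisms.

The two lemmas adapt known ideas. The rescaling in Lemma 3 is the one behind Hensel's lemma and Tougeron's implicit function theorem [To]. A related device is used for jet parametrization of CR maps in [BER2]. The combination of Baire's theorem with a polynomial inequality in Lemma 4 follows the work of Bochnak [Bo] and Siciak [S] on functions that are analytic on lines.

## 2. Two lemmas

Fix a nonempty open convex cone $\Gamma\subset\mathbb R^N\setminus\{0\}$, and put
$$W^\pm_\varepsilon=\{x\pm iy:\ x\in\mathbb R^N,\ y\in\Gamma,\ |x|^2+|y|^2<\varepsilon^2\}.$$
Consider holomorphic functions on some $W_\varepsilon^\pm$ that are continuous, with all their derivatives, up to $\{x\in\mathbb R^N:|x|<\varepsilon\}$. Let $\mathcal A^\pm$ be the set of germs at $0$ of their boundary values. These germs are smooth.

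When $N=1$ and $\Gamma=(0,\infty)$, the wedges are half-discs. In this case we write $\mathcal H^\pm$ for $\mathcal A^\pm$ and call the variable $s$. A vector or matrix belongs to one of these classes if its entries do. We use four elementary properties.

**(F1)** The class $\mathcal A^\pm$ contains the real-analytic germs and is stable under differentiation. If $u\in\mathcal A^\pm$ and $G$ is holomorphic near $u(0)$, then $G(u)\in\mathcal A^\pm$. Conjugation exchanges $\mathcal A^+$ and $\mathcal A^-$, because $\overline{F(\bar\zeta)}$ extends $\bar u$ when $F$ extends $u$.

**(F2)** If $u\in\mathcal A^\pm$ and $\xi\in\Gamma$, then $s\mapsto u(s\xi)$ belongs to $\mathcal H^\pm$.

**(F3)** A germ in $\mathcal H^+\cap\mathcal H^-$ is real-analytic, by Morera's theorem.

**(F4)** If $u\in\mathcal H^-$ and $u(s)=O(s^k)$ for real $s\to0$, then $u/s^k\in\mathcal H^-$. For $k=1$, use the formula $u(s)/s=\int_0^1u'(\tau s)\,d\tau$ on the half-disc. Then iterate.

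The first lemma is an implicit function theorem in $\mathcal H^-$ that allows the Jacobian to vanish.

**Lemma 3.** *Let $u$ be a smooth $\mathbb C^n$-valued germ at $0\in\mathbb R$, and let $v\in\mathcal H^-$ be vector-valued. Let $P(t,V)$ be a $\mathbb C^n$-valued holomorphic map near $(u(0),v(0))$. Suppose that $P(u(s),v(s))\equiv0$, and that $\det P_t(u(s),v(s))$ has finite order $m\geq 0$ at $s=0$. Then $u\in\mathcal H^-$.*

*Proof.* Let $a(s)$ be the Taylor polynomial of $u$ of degree $2m+2$, so that $u-a=O(s^{2m+3})$. By (F1), the germs $P(a,v)$ and $J:=P_t(a,v)$ belong to $\mathcal H^-$. Moreover, $P(a,v)=O(s^{2m+3})$, and $\det J$ has order exactly $m$. By (F4) and (F1),
$$b:=s^{-2m-2}P(a,v)\in\mathcal H^-,\qquad S:=s^mJ^{-1}=\frac{\operatorname{adj}J}{s^{-m}\det J}\in\mathcal H^-.$$

Taylor's formula gives a map $E(s,X,V)$, holomorphic near $(0,0,v(0))$, such that
$$P(a+s^{m+1}X,V)=P(a,V)+s^{m+1}P_t(a,V)X+s^{2m+2}E(s,X,V).$$
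Put $V=v(s)$ and multiply by $s^{-2m-1}S$. For small real $s\neq0$, the equation $P(a+s^{m+1}X,v)=0$ is then equivalent to
$$X+s\,S\,\bigl(b+E(s,X,v)\bigr)=0. \tag{1}$$

Now regard $s,S,b,v$ in (1) as independent complex variables near $0,S(0),b(0),v(0)$. At $s=0$ the left side is $X$. By the holomorphic implicit function theorem, (1) has a unique small solution $X=\Psi(s,S,b,v)$, and $\Psi$ is holomorphic.

The function $X(s)=s^{-m-1}(u(s)-a(s))$ solves (1) and tends to $0$ with $s$. Hence
$$u(s)=a(s)+s^{m+1}\Psi\bigl(s,S(s),b(s),v(s)\bigr)$$
for small real $s$. The right side belongs to $\mathcal H^-$ by (F1). ∎

The second lemma passes from lines through $0$ to a full neighbourhood. It assumes no uniformity with respect to the line.

**Lemma 4.** *Let $\phi\in\mathcal A^+$. Suppose that $s\mapsto\phi(s\xi)$ is real-analytic near $s=0$ for every $\xi$ in a nonempty open set $\Omega\subset\mathbb R^N$. Then $\phi$ is real-analytic near $0$.*

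*Proof.* Fix a closed ball $B\subset\Omega$. For large integers $k$, let
$$B_k=\Bigl\{\xi\in B:\ \Bigl|\frac{d^j}{ds^j}\phi(s\xi)\Bigr|\le j!\,k^{j+1}\ \text{ for all } j\ge0 \text{ and } |s|\le 1/k\Bigr\}.$$
These sets are closed, and they cover $B$ by Cauchy's estimates. By Baire's theorem, some $B_k$ contains a closed cube $I$ with nonempty interior. Let $\phi_j$ be the homogeneous part of degree $j$ of the Taylor series of $\phi$ at $0$. By Taylor's formula,
$$|\phi_j(\xi)|\le k^{j+1}\quad\text{and}\quad \phi(s\xi)=\sum_{j\ge0}\phi_j(s\xi)\qquad(\xi\in I,\ |s|<1/k). \tag{2}$$

A polynomial $\pi$ of degree at most $j$ in one variable satisfies Bernstein's inequality
$$|\pi(\zeta)|\le(2|\zeta|+1)^j\max_{[-1,1]}|\pi|\qquad(\zeta\in\mathbb C).$$
(Apply the maximum principle to $\sigma^{-j}\pi\bigl((\sigma+\sigma^{-1})/2\bigr)$ on $|\sigma|\ge1$.) Rescale $I$ to $[-1,1]^N$ and use this inequality in each variable in turn. This gives $|\phi_j|\le C^jk^{j+1}$ on the unit ball of $\mathbb C^N$, where $C$ depends only on $I$. By homogeneity, $\tilde\phi=\sum_j\phi_j$ converges to a holomorphic function on some ball $|\zeta|<\varepsilon$.

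Shrink $\varepsilon$ so that the extension $F$ of $\phi$ is defined on $W_\varepsilon^+$. By (2), $\phi=\tilde\phi$ on a nonempty open subset $O$ of $\{x\in\mathbb R^N:|x|<\varepsilon\}$.

Let $x+iy\in W^+_\varepsilon$ with $x\in O$. The function $s\mapsto(F-\tilde\phi)(x+sy)$ is holomorphic on the upper half of the disc $\{s\in\mathbb C:|x+sy|<\varepsilon\}$ and continuous up to its real diameter. It vanishes for real $s$ near $0$. So it vanishes identically, in particular at $s=i$.

Thus $F=\tilde\phi$ on a nonempty open subset of the convex set $W_\varepsilon^+$, and hence on all of it. Taking boundary values gives $\phi=\tilde\phi$ near $0$. ∎

## 3. Proof of Theorem 2(a)

Steps 1–3 do not use holomorphic nondegeneracy.

**Step 1. Straightening the wedge.** Let $N=2n-d$. Let $Z:(\mathbb R^N,0)\to(M,p)$ be a real-analytic parametrization, extended holomorphically near $0\in\mathbb C^N$. Since $\rho\circ Z$ vanishes on $\mathbb R^N$, we can write
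$$\rho(Z(x+iy))=T(x,y)\,y$$
with a continuous real $d\times N$ matrix $T$. The map $T(0,0):y\mapsto d\rho_p(i\,dZ_0(y))$ is onto, because $M$ is generic.

Choose $y_0$ with $T(0,0)y_0\in\Gamma_0$. If $\Gamma$ is a thin open convex cone around $y_0$ and $\varepsilon$ is small, then $Z$ maps $W^+_\varepsilon$ into the wedge to which $h$ extends. From now on we identify $M$ near $p$ with $\mathbb R^N$ near $0$ by means of $Z$. Then
$$h\in\mathcal A^+,\qquad \bar h\in\mathcal A^-,\qquad h(0)=0.$$

**Step 2. The classical reflection identities.** Write $h=(f,g)$ according to $t=(z,w)$. The inclusion $h(M)\subset M'$ reads
$$\bar g=\Theta(\bar f,h). \tag{3}$$

The Jacobian matrix $A$ of $(\bar f,h):\mathbb R^N\to\mathbb C^N$ at $0$ is invertible. Indeed, a complexified tangent vector that kills $\bar f$ and $h$ also kills $\bar g$, by (3). It therefore kills $\operatorname{Re}h$ and $\operatorname{Im}h$, so it is zero because $h$ is an immersion.

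Let $L_1,\dots,L_{n-d}$ be a real-analytic basis of the $(0,1)$ vector fields on $M$. Since $L_jh=0$ and $A$ is invertible, the matrix $(L_j\bar f_k)$ is invertible at $0$. Multiplying the $L_j$ by the inverse matrix gives vector fields $\Lambda_j$ with
$$\Lambda_jh=0,\qquad\Lambda_j\bar f_k=\delta_{jk}.$$
By (F1), their coefficients lie in $\mathcal A^-$, so they map $\mathcal A^-$ into itself. Applying them repeatedly to (3) gives
$$(\partial_\lambda^\beta\Theta)(\bar f,h)=\Lambda^\beta\bar g\in\mathcal A^-\qquad\text{for all }\beta\in\mathbb N^{n-d}. \tag{4}$$

**Step 3. Choice of equations and lines.** Let $\mathcal Q$ be the set of all components of all the maps $\partial_\lambda^\beta\Theta(\lambda,t)$. Let $r$ be the largest size of a minor of the matrix
$$(\partial Q/\partial t_j)_{Q\in\mathcal Q,\ 1\le j\le n}$$
that does not vanish identically. (We have $r\geq1$, since $\partial\Theta/\partial w$ is invertible at $0$.) Fix such a minor $\Delta(\lambda,t)$, formed from the rows $Q_1,\dots,Q_r$. Put
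$$P(t,\lambda,\nu)=\bigl(Q_i(\lambda,t)-\nu_i\bigr)_{1\le i\le r},\qquad v=\bigl(\bar f,\ Q_1(\bar f,h),\dots,Q_r(\bar f,h)\bigr).$$
Then $P(h,v)\equiv0$, and $v\in\mathcal A^-$ by (4).

Let $\Delta_m$ be the lowest nonzero homogeneous part of $\Delta$, of degree $m$. For $\xi\in\mathbb R^N$,
$$\Delta\bigl(\bar f(s\xi),h(s\xi)\bigr)=s^m\Delta_m(A\xi)+O(s^{m+1}). \tag{5}$$
Since $A$ is invertible, $\Delta_m(A\xi)$ is a nonzero polynomial in $\xi$. So the set
$$\Omega=\{\xi\in\Gamma:\Delta_m(A\xi)\ne0\}$$
is open and nonempty.

**Step 4. Conclusion.** Assume that $M'$ is holomorphically nondegenerate. We first recall why $r=n$.

If $r<n$, then the matrix $(\partial Q/\partial t_j)(0,t)$ has rank less than $n$ over the field of fractions of $\mathbb C\{t\}$. Take a nonzero vector in its kernel and clear denominators. This gives a nonzero germ of a holomorphic vector field $\sum_j c_j(t)\,\partial/\partial t_j$ that kills $\partial_\lambda^\beta\Theta(0,t)$ for every $\beta$. The field then kills $\Theta(\lambda,t)$, and hence $\bar w-\Theta(\bar z,t)$. So it is tangent to $M'$, a contradiction.

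Thus $r=n$ and $\Delta=\det P_t$. Let $\xi\in\Omega$. By (F2) and (5), Lemma 3 applies to $h(s\xi)$ and $v(s\xi)$, and gives $h(s\xi)\in\mathcal H^-$. Also $h(s\xi)\in\mathcal H^+$ by (F2). So $s\mapsto h(s\xi)$ is real-analytic near $0$, by (F3). Lemma 4, applied to each component of $h$, shows that $h$ is real-analytic near $p$.

This proves Theorem 2(a), and with it Theorem 1. ∎

## 4. The reflection function

When $r<n$, the equations $P=0$ no longer determine $h$. They still determine the functions that are constant along their fibres, as the following variant of Lemma 3 shows. We write $t=(t',t'')\in\mathbb C^r\times\mathbb C^{n-r}$, and $d_t$ denotes the differential in $t$ alone.

**Lemma 5.** *Let $u$ be a smooth $\mathbb C^n$-valued germ at $0\in\mathbb R$, and let $v\in\mathcal H^-$. Let $P(t,V)$ be a $\mathbb C^r$-valued holomorphic map near $(u(0),v(0))$. Suppose that $P(u,v)\equiv0$, and that $\det P_{t'}(u,v)$ has finite order $m$ at $s=0$. Let $\Phi(s,t)$ be holomorphic near $(0,u(0))$, with*
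$$d_t\Phi\wedge d_tP_1\wedge\dots\wedge d_tP_r=0\quad\text{identically in }(s,t,V). \tag{6}$$
*Then $\Phi(s,u(s))\in\mathcal H^-$.*

*Proof.* Define $a$, $b$ and $S$ as in Lemma 3, now with $J=P_{t'}(a,v)$. As before, $b,S\in\mathcal H^-$. For $X\in\mathbb C^r$ and $Y\in\mathbb C^{n-r}$, Taylor's formula gives
$$P\bigl(a+(s^{m+1}X,\,s^{2m+2}Y),V\bigr)=P(a,V)+s^{m+1}P_{t'}(a,V)X+s^{2m+2}E(s,X,Y,V)$$
with $E$ holomorphic. This leads to equation (1) with an extra parameter $Y$. Let $X=\Psi(s,S,b,v,Y)$ be its unique small solution, and put
$$\gamma(s,Y)=a(s)+\bigl(s^{m+1}\Psi(s,S(s),b(s),v(s),Y),\ s^{2m+2}Y\bigr).$$
This is defined for small real $s$ and for $Y$ in a fixed small ball about $0$. It is holomorphic in $Y$, and $\gamma(\cdot,0)\in\mathcal H^-$.

For small real $s\ne0$ and all $Y$ in the ball,
$$P(\gamma(s,Y),v(s))=0,\qquad \det P_{t'}(\gamma(s,Y),v(s))=\det J(s)+O(s^{m+1})\ne0,$$
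where the error term is uniform in $Y$. By the first relation, the forms $d_tP_i$ kill the vectors $\partial\gamma/\partial Y_j$. By the second relation and (6), $d_t\Phi$ is a linear combination of the $d_tP_i$ at these points. Hence $\Phi(s,\gamma(s,Y))$ does not depend on $Y$.

Finally, write $u(s)=a(s)+(s^{m+1}X(s),s^{2m+2}Y(s))$. Since $u-a=O(s^{2m+3})$, both $X(s)$ and $Y(s)$ tend to $0$ with $s$. By uniqueness of the small solution, $u(s)=\gamma(s,Y(s))$. Therefore $\Phi(s,u(s))=\Phi(s,\gamma(s,0))$, which belongs to $\mathcal H^-$. ∎

*Proof of Theorem 2(b).* Keep the notation of Steps 1–3. Let $t'$ consist of the $r$ variables that index the columns of $\Delta$, so that $\Delta=\det P_{t'}$. Let $\theta$ be a component of $\Theta$, and put
$$\omega(\lambda,t)=d_tQ_1\wedge\dots\wedge d_tQ_r.$$
By the maximality of $r$, we have $d_t\partial_\lambda^\beta\theta(\lambda,t)\wedge\omega(\lambda,t)\equiv0$ for every $\beta$. Multiply by $(\tilde\lambda-\lambda)^\beta/\beta!$ and sum over $\beta$. This gives
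$$d_t\theta(\tilde\lambda,t)\wedge\omega(\lambda,t)=0\qquad\text{for all small }\tilde\lambda,\lambda,t.$$
So for each $\eta\in\mathbb C^{n-d}$, the function $\Phi(s,t)=\theta(s\eta,t)$ satisfies (6).

Consider $\phi(x,\lambda)=\theta(\lambda,h(x))$ as a germ on $\mathbb R^N\times\mathbb C^{n-d}=\mathbb R^{N+2(n-d)}$. By (F1), it belongs to the class $\mathcal A^+$ for the cone $\Gamma\times\mathbb R^{2(n-d)}$.

Let $(\xi,\eta)\in\Omega\times\mathbb C^{n-d}$. The germ $\phi(s\xi,s\eta)=\Phi(s,h(s\xi))$ lies in $\mathcal H^+$ by (F2), and in $\mathcal H^-$ by (5) and Lemma 5. It is therefore real-analytic. By Lemma 4, $\phi$ is real-analytic near $0$.

Thus $\Theta(\lambda,h(q))$ is a real-analytic CR map on the generic submanifold $M\times\mathbb C^{n-d}$ near $(p,0)$. By the Severi–Tomassini theorem it extends holomorphically to a neighbourhood of that point, and so $\mathcal R$ extends as claimed. ∎
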